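\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Theorem 2.6}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Polynomial rings and the $\Gamma$-invariant of uniform modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah and Trlifaj proved that, over any field $F$, every possible value of the $\Gamma$-invariant is taken by a strongly uniform module with endomorphism ring $F$, and that one $F$-algebra serves for all dimensions up to a given cardinal. We give a short elementary proof. The module is a polynomial ring, and the algebra consists of the linear operators that preserve the kernels of certain substitutions. Making the variables idempotent yields distributive modules with the same properties.
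\end{abstract}

\maketitle

A $\Gamma$-invariant records, up to a closed unbounded set, the stages at which a transfinite chain of subobjects fails to split. Such invariants go back to Eklof's work on almost free groups (see \cite{E}). They were adapted to descending chains of submodules by Trlifaj \cite{T1}, and to descending chains in lattices by Eklof and Trlifaj \cite{ET}.

The invariant of a strongly uniform module of regular uncountable dimension $\kappa$ lies in $B(\kappa)$, the power set of $\kappa$ modulo the closed unbounded filter. The spectrum problem asks which elements of $B(\kappa)$ occur. Over commutative rings only the largest one does \cite{T1}. Over general rings all elements of $B(\aleph_1)$ occur, as Trlifaj \cite{T2} deduced from a representation theorem of Goodearl and Wehrung \cite{GW}.

Shelah and Trlifaj \cite{ST} solved the problem for every $\kappa$. Their module has a basis of finite sequences of pairs of ordinals, and their algebra is generated by operators defined by recursion on these sequences. Invariance of the required subspaces and rigidity of the module are then checked by case analysis. A second route to full spectra combines the lattices of \cite[Theorem 1.15]{ET} with R\r{u}\v{z}i\v{c}ka's theorem \cite{R} that every bounded distributive lattice is the semilattice of finitely generated ideals of a locally matricial algebra. Plo\v{s}\v{c}ica \cite{P} later gave another proof of that representation theorem.

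The purpose of this note is to give a simpler proof of the main result of Shelah and Trlifaj \cite[Theorem 2.7]{ST}:

\begin{main}
For each field $F$ and each uncountable cardinal $\lambda$, some $F$-algebra $R$ has the following property. Whenever $\kappa\le\lambda$ is regular and uncountable and $i\in B(\kappa)$, there is a strongly uniform right $R$-module $L$ of dimension $\kappa$ with $\Gamma(L)=i$ and $\End_R(L)=F$. Thus $\Spec_\Gamma(\kappa,R)$ is full for all these $\kappa$.
\end{main}

We take for $L$ a polynomial ring in variables $x_{\alpha\beta}$. At stage $\xi<\kappa$, the variable $x_{\alpha\beta}$ is set equal to $0$ before the interval $[\alpha,\beta)$, is set equal to $1$ on it, and is left alone after it. The algebra consists of all linear operators preserving the kernels of these substitutions, so all the submodules we need are invariant by definition. Complements come from the identity $1=x_{\alpha\beta}+(1-x_{\alpha\beta})$. Since each polynomial is left alone at all late stages, there are many operators (Lemma \ref{operators}), and this one observation gives both uniformity and rigidity. No recursion or representation theorem is needed.

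Several ingredients come from earlier work. The use of intervals of ordinals to prescribe complements goes back to \cite{ET}. From \cite{ST} we keep the indexing by pairs $(\alpha,\beta)$, the plan of moving a nonzero element onto a whole term of the chain, and the final passage to a product of algebras. The rigidity argument is the usual one for dense rings of linear transformations.

Section 1 fixes the terminology, and Section 2 contains the whole proof. Section 3, which is not needed for the theorem, gives a distributive version.

\section{Strongly uniform modules and their invariant}

Rings have a unit, and modules are unitary right modules. The following notions are those of \cite{T1} and \cite[\S1]{ST}.

\begin{definition}
A \emph{c.d.c.} of length $\kappa$ in a module $U$ is a strictly decreasing chain $\mathcal U=(U_\alpha\mid\alpha<\kappa)$ of nonzero submodules that is continuous and cofinal. Here \emph{continuous} means that $U_0=U$ and $U_\alpha=\bigcap_{\beta<\alpha}U_\beta$ at limit ordinals $\alpha$, and \emph{cofinal} means that every nonzero submodule contains some $U_\alpha$. A module with a c.d.c.\ is \emph{strongly uniform}, and its \emph{dimension} is the least length of a c.d.c.\ in it.

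For submodules $0\ne V\subset W\subseteq U$, we call $W$ \emph{complemented over} $V$ if $W+X=U$ and $W\cap X=V$ for some submodule $X$ of $U$.
\end{definition}

\begin{definition}
Let $\kappa$ be regular and uncountable. Two subsets of $\kappa$ are equivalent if they agree on a closed unbounded set. We write $\overline E$ for the class of $E$, and $B(\kappa)$ for the set of classes. If $U$ is strongly uniform of dimension $\kappa$ and $\mathcal U$ is a c.d.c.\ of length $\kappa$ in $U$, put
\[
E_{\mathcal U}=\{\alpha<\kappa\mid U_\alpha\text{ is not complemented over }U_\beta\text{ for some }\beta\in(\alpha,\kappa)\}.
\]
The class $\Gamma(U)=\overline{E_{\mathcal U}}$ is the same for all such $\mathcal U$ \cite[Lemma 1.8]{ET}. The set of values that $\Gamma$ takes on the strongly uniform $R$-modules of dimension $\kappa$ is denoted by $\Spec_\Gamma(\kappa,R)$. It is \emph{full} if it equals $B(\kappa)$.
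\end{definition}

\section{Full spectra from polynomial rings}

Fix a field $F$, a regular uncountable cardinal $\kappa$, and a set $S\subseteq\kappa$ containing $0$.

\begin{definition}\label{construction}
Let $L$ be the commutative polynomial ring
\[
L=F[\,x_{\alpha\beta}\mid \alpha\in S,\ \alpha<\beta<\kappa\,].
\]
For $\xi<\kappa$, let $\pi_\xi\colon L\to L$ be the $F$-algebra homomorphism given by
\[
\pi_\xi(x_{\alpha\beta})=
\begin{cases}
0&\text{if }\xi<\alpha,\\
1&\text{if }\alpha\le\xi<\beta,\\
x_{\alpha\beta}&\text{if }\beta\le\xi.
\end{cases}
\]
Put $P_\xi=\Ker\pi_\xi$, and $L_\alpha=\bigcap_{\xi<\alpha}P_\xi$ for $\alpha<\kappa$ (so $L_0=L$). Let $R$ be the $F$-algebra of all $F$-linear maps $r\colon L\to L$, written on the right, such that $P_\xi r\subseteq P_\xi$ for all $\xi<\kappa$.
\end{definition}

Then $L$ is a right $R$-module, and every intersection of ideals $P_\xi$ is a submodule. Multiplication by any polynomial belongs to $R$, so every submodule is an ideal of $L$. Directly from the definition of $\pi_\xi$,
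\begin{equation}\tag{$*$}\label{strict}
1-x_{0\alpha}\in L_\alpha\setminus P_\alpha\qquad(0<\alpha<\kappa).
\end{equation}

For $\gamma<\kappa$, let $A_\gamma$ be the subalgebra of $L$ generated by the $x_{\alpha\beta}$ with $\beta\le\gamma$, and $C_\gamma$ the subalgebra generated by the other variables. Thus $L=A_\gamma\otimes_F C_\gamma$, and each polynomial lies in some $A_\gamma$.

\begin{lemma}\label{operators}
Let $\gamma<\kappa$, let $\theta\colon A_\gamma\to F$ be linear, and let $g\in L_\gamma$. Then there is $r\in R$ such that $Lr\subseteq L_\gamma$ and $ar=\theta(a)g$ for all $a\in A_\gamma$.
\end{lemma}

\begin{proof}
Define a linear map $\Theta\colon L\to L$ by $\Theta(ac)=\theta(a)c$ for $a\in A_\gamma$ and $c\in C_\gamma$, and put $fr=\Theta(f)g$. Then $ar=\theta(a)g$ and $Lr\subseteq Lg\subseteq L_\gamma$. In particular, $r$ preserves $P_\xi$ for $\xi<\gamma$. If $\xi\ge\gamma$, then $\pi_\xi$ fixes $A_\gamma$ pointwise and maps $C_\gamma$ into itself, so it commutes with $\Theta$. Hence $\Theta$ preserves the ideal $P_\xi$, and so does $r$.
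\end{proof}

\begin{lemma}\label{chain}
The chain $\mathcal L=(L_\alpha\mid\alpha<\kappa)$ is a c.d.c.\ in $L$, and $L$ has dimension $\kappa$.
\end{lemma}

\begin{proof}
The chain is continuous by definition. It is strictly decreasing by \eqref{strict} and because $1\notin P_0$, so its terms are nonzero. Let $0\ne f\in L$. Choose $\gamma$ with $f\in A_\gamma$ and a linear form $\theta$ on $A_\gamma$ with $\theta(f)=1$. Lemma \ref{operators} gives $L_\gamma\subseteq fR$, so the chain is cofinal.

As $\kappa$ is regular, any family of fewer than $\kappa$ nonzero submodules has a common submodule $L_\gamma$. No member of the family is then contained in $L_{\gamma+1}$. So there is no shorter c.d.c.
\end{proof}

\begin{proposition}\label{value}
$E_{\mathcal L}=\kappa\setminus S$.
\end{proposition}

\begin{proof}
Let $\alpha\in S$ and $\alpha<\beta<\kappa$. The submodule $X=\bigcap_{\alpha\le\xi<\beta}P_\xi$ satisfies $L_\alpha\cap X=L_\beta$. Since $x_{\alpha\beta}\in L_\alpha$ and $1-x_{\alpha\beta}\in X$, also $L_\alpha+X=L$. Thus $\alpha\notin E_{\mathcal L}$.

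Now let $\alpha\in\kappa\setminus S$, so $\alpha>0$. Suppose that a submodule $X$ satisfies $L_\alpha+X=L$ and $L_\alpha\cap X=L_{\alpha+1}$. Choose $u\in X$ with $1-u\in L_\alpha$. Then
\[
u(1-x_{0\alpha})\in X\cap L_\alpha\subseteq P_\alpha .
\]
The ideal $P_\alpha$ is prime because $L$ is a domain, so \eqref{strict} gives $\pi_\alpha(u)=0$.

Only finitely many variables $x_{\mu\nu}$ occur in $u$, and none of them has $\mu=\alpha$. Choose $\xi<\alpha$ at least as large as each of their first indices $\mu$ that lies below $\alpha$. Then $\pi_\xi(\pi_\alpha(x_{\mu\nu}))=\pi_\xi(x_{\mu\nu})$ for each of these variables. Indeed, $\pi_\alpha$ fixes $x_{\mu\nu}$ if $\nu\le\alpha$, both sides are $1$ if $\mu<\alpha<\nu$, and both sides are $0$ if $\alpha<\mu$. Therefore $\pi_\xi(u)=\pi_\xi(\pi_\alpha(u))=0$. But $1-u\in L_\alpha\subseteq P_\xi$ gives $\pi_\xi(u)=1$. This contradiction shows that $\alpha\in E_{\mathcal L}$.
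\end{proof}

\begin{lemma}\label{rigid}
$\End_R(L)=F$.
\end{lemma}

\begin{proof}
Scalars commute with $R$. Conversely, any $\varphi\in\End_R(L)$ commutes with multiplication by polynomials, so it is multiplication by $h=\varphi(1)$. Suppose that $h\notin F$. Choose $\gamma$ with $h\in A_\gamma$, a linear form $\theta$ on $A_\gamma$ with $\theta(1)=0$ and $\theta(h)=1$, and $0\ne g\in L_\gamma$. For $r$ as in Lemma \ref{operators} we get $g=hr=\varphi(1)r=\varphi(1r)=0$, a contradiction.
\end{proof}

\begin{theorem}\label{full}
For each field $F$ and each uncountable cardinal $\lambda$, some $F$-algebra $R$ has the following property. Whenever $\kappa\le\lambda$ is regular and uncountable and $i\in B(\kappa)$, there is a strongly uniform right $R$-module $L$ of dimension $\kappa$ with $\Gamma(L)=i$ and $\End_R(L)=F$. Thus $\Spec_\Gamma(\kappa,R)$ is full for all these $\kappa$.
\end{theorem}

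\begin{proof}
Given $\kappa$ and $i=\overline E$, apply Definition \ref{construction} to $S=\{0\}\cup(\kappa\setminus E)$, and call the resulting algebra and module $R_{\kappa,i}$ and $L_{\kappa,i}$. By Lemma \ref{chain}, Proposition \ref{value} and Lemma \ref{rigid}, this module is strongly uniform of dimension $\kappa$, with invariant $\overline{E\setminus\{0\}}=i$ and endomorphism ring $F$. Let $R$ be the direct product of all the $R_{\kappa,i}$, acting on $L_{\kappa,i}$ through the projection onto $R_{\kappa,i}$. The projection is surjective, so neither the submodules nor the endomorphisms change.
\end{proof}

\section{Distributive modules}

A module is \emph{distributive} if its lattice of submodules is. The modules constructed by Shelah and Trlifaj are not distributive \cite[Lemma 3.2]{ST}. Distributive modules with a prescribed invariant can be obtained from the representation theorem of \cite{R}. A small change in Definition \ref{construction} produces them directly.

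\begin{theorem}
The modules in Theorem \ref{full} can be chosen to be distributive.
\end{theorem}

\begin{proof}
Replace the polynomial ring by its quotient by the relations $x_{\alpha\beta}^2=x_{\alpha\beta}$, and call this quotient $L$. The maps $\pi_\xi$ respect the relations, and we define $P_\xi$, $L_\alpha$, $R$, $A_\gamma$ and $C_\gamma$ as before. The square-free monomials form a basis of $L$, so \eqref{strict} and $L=A_\gamma\otimes_F C_\gamma$ still hold.

Section 2 used that $L$ is a domain only to obtain $\pi_\alpha(u)=0$ in the proof of Proposition \ref{value}. With the notation of that proof, we now argue as follows. The element $v=\pi_\alpha(u)$ lies in $A_\alpha$, which $\pi_\alpha$ fixes pointwise, so $u-v\in P_\alpha$. If $v\ne0$, Lemma \ref{operators} gives $r\in R$ with $vr=1-x_{0\alpha}$ and $Lr\subseteq L_\alpha$. Then $ur\in X\cap L_\alpha\subseteq P_\alpha$ and $(u-v)r\in P_\alpha$. Hence $1-x_{0\alpha}\in P_\alpha$, contrary to \eqref{strict}. So $v=0$, and all the results of Section 2 remain valid.

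Each $f\in L$ lies in a subalgebra generated by finitely many commuting idempotents. This subalgebra is a finite product of copies of $F$, so $f\in f^2L$. It follows that $I\cap J=IJ$ for all ideals $I,J$ of $L$, and hence the lattice of ideals is distributive. The $R$-submodules of $L$ form a sublattice of it.
\end{proof}

\end{document}
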